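\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}

\begin{document}

\title{Random Signs and One Interpolation:\\ A Simple Proof of the CodedSketch Recovery Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the bound of Jahani-Nezhad and Maddah-Ali on the \emph{recovery threshold} of approximate distributed matrix multiplication. Their scheme, CodedSketch, nests a polynomial code, a family of count-sketches, and a second polynomial code, and it decodes by taking medians. We show that one interpolation suffices, with no hashing and no medians. The master node obtains several sums of the blocks of the product, weighted by random signs, and combines them linearly. One moment estimate gives the required accuracy, and one coin toss makes the output unbiased. The resulting threshold is slightly smaller than the original one. The same interpolation recovers a sparse product exactly, with no probability of error.
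\end{abstract}

\section{Introduction}

When a large matrix product is shared among many machines, the slowest of them can delay the whole computation. Coded computing removes this dependence by making the result recoverable from any sufficiently large set of worker nodes. The number of workers needed is called the recovery threshold. Suppose that the two factors are cut into $m\times p$ and $p\times n$ blocks. In~\cite{poly}, polynomial codes are introduced for the case $p=1$. In~\cite{entangled}, entangled polynomial codes are shown to achieve the threshold $pmn+p-1$ for every $p$. In~\cite{entangled,lagrange}, Lagrange interpolation is used to obtain $L$ separate products from any $2L-1$ workers.

Fewer workers are needed if an estimate of the product is acceptable. In~\cite{oversketch,sampling}, the inner dimension of the product is sketched or sampled, and the error is measured against the norms of the factors. In~\cite{pagh}, count-sketch~\cite{countsketch} is applied on a single machine to the two outer dimensions, so that the error is measured against the norm of the product itself. In~\cite{codedsketch}, this kind of compression is combined with two layers of coding. The main theorem there bounds the threshold by an explicit quantity of order $p\,\epsilon^{-2}\log(1/\delta)$, regardless of $m$ and $n$, where $\epsilon$ is the relative error and $\delta$ is the probability of exceeding it. A recent survey of the area is~\cite{survey}. We are not aware of another proof of that theorem.

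In this paper, we prove the theorem, with its stated constants, by a simpler scheme. We keep from~\cite{codedsketch} the plan of compressing the outer block indices and treating the inner index exactly. However, we compress by adding up the blocks with random signs. Each such sum is an ordinary product with $p$ inner terms, so a single interpolation delivers all of them. Decoding is linear, and its error is controlled by applying Khintchine's inequality to one family of signs at a time.

The tools are known. The interpolation is that of~\cite{entangled,lagrange}. Sketches formed from products of random signs appear in~\cite{indyk,braverman}. In~\cite{ahle}, their high moments are bounded one factor at a time, up to unspecified constants. In~\cite{uffenheimer}, a matrix product is estimated on a single machine by linear decoding of a two-sided sign sketch, in both a shrunken and an unbiased form, with a second-moment analysis. Removing a bias by a rare, heavily weighted correction is the idea of~\cite{mcleish,rhee}. Our contribution is to combine these tools and to prove the estimate~\eqref{eq:moment}, whose constant is good enough to give the theorem in one step.

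\textit{Notation}: We write $[n_1:n_2]$ for the integers from $n_1$ to $n_2$. Block $(k,\ell)$ of a matrix $\bC$ is $\bC_{k,\ell}$, and entry $(i,j)$ of that block is $[\bC_{k,\ell}]_{i,j}$. A \emph{sign} is a random variable uniform on $\{-1,1\}$. For a random variable $X$, we put $\|X\|_d=(\E|X|^d)^{1/d}$. Logarithms may be taken to any fixed base strictly between $1$ and $3$, which covers both $2$ and $e$.

\section{Problem Formulation, Notation and Preliminaries}

\subsection{Preliminaries}

We need two standard consequences of comparing signs with Gaussian variables. The first is the degree-one case of Bonami's inequality~\cite{bonami}, and the second follows the comparison used in~\cite{achlioptas}. Both are proved here.

\begin{lemma}\label{lem:signs}
Let $d,T\ge1$ be integers and let $q=2d-1$. Let $X=\sum_i a_i\xi_i$, where the $a_i$ are real and the $\xi_i$ are independent signs, and put $\sigma^2=\sum_i a_i^2$. Then, for every real $c$ and for independent copies $X_1,\dots,X_T$ of $X$,
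\begin{align}
\|c+X\|_{2d}^2&\le c^2+q\sigma^2,\label{eq:linear}\\
\|X_1^2+\dots+X_T^2\|_d&\le (T+q)\sigma^2.\label{eq:squares}
\end{align}
\end{lemma}

\begin{proof}
Let $g,g_1,g_2,\dots$ be independent standard Gaussian variables. The odd moments of $X$ vanish. In the expansion of $\E X^{2j}$, only monomials with all exponents even survive, and they do not decrease when each $\xi_i$ is replaced by $g_i$. Hence $\E X^{2j}\le\sigma^{2j}\,\E g^{2j}=(2j-1)!!\,\sigma^{2j}$.

Since $\binom{2d}{2j}(2j-1)!!=\binom dj\,q(q-2)\cdots(q-2j+2)\le\binom dj q^j$, we get
\[
\E(c+X)^{2d}\le\sum_{j=0}^d\binom dj c^{2(d-j)}(q\sigma^2)^j=(c^2+q\sigma^2)^d,
\]
which is~\eqref{eq:linear}. Comparing term by term again, and using the moments of the chi-square distribution,
\[
\E(X_1^2+\dots+X_T^2)^d\le\sigma^{2d}\,\E(g_1^2+\dots+g_T^2)^d=\sigma^{2d}\,T(T+2)\cdots(T+2d-2).
\]
Each of the last $d$ factors is at most $T+q$, which gives~\eqref{eq:squares}.
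\end{proof}

\subsection{Problem Formulation}

We use the model of~\cite{codedsketch}. The matrices $\bA\in\mathbb{R}^{r\times s}$ and $\bB\in\mathbb{R}^{s\times t}$ are cut into equal blocks $\bA_{k,z}$ and equal blocks $\bB_{z,\ell}$, where $k\in[0:m-1]$, $z\in[0:p-1]$, and $\ell\in[0:n-1]$. Thus $\bC=\bA\bB$ has blocks $\bC_{k,\ell}=\sum_z\bA_{k,z}\bB_{z,\ell}$. Each of $N$ worker nodes receives an encoding of $\bA$ and an encoding of $\bB$, each the size of one block, and returns their product. In all our schemes, the encodings are linear combinations of blocks. The master node forms an estimate $\tilde\bC$ from the returned products and its own random choices. For all $\bA$ and $\bB$, the estimate must satisfy two conditions.
\begin{enumerate}
\item Unbiasedness: $\E[\tilde\bC]=\bC$.
\item $(\epsilon,\delta)$-accuracy: for every block $(k,\ell)$ and every position $(i,j)$ in it,
\begin{equation}\label{eq:accuracy}
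\Prob\Big[\big|[\tilde\bC_{k,\ell}]_{i,j}-[\bC_{k,\ell}]_{i,j}\big|\ge\epsilon\|\bC\|_{F,(i,j)}\Big]\le\delta,
\qquad\text{where}\quad
\|\bC\|_{F,(i,j)}^2=\sum_{k',\ell'}[\bC_{k',\ell'}]_{i,j}^2 .
\end{equation}
\end{enumerate}
If $\|\bC\|_{F,(i,j)}=0$, the event in~\eqref{eq:accuracy}, read literally, is certain for every scheme. In that case we count only a nonzero error as a failure.

\begin{definition}
A scheme has recovery threshold $K$ if the results of any $K$ of the $N\ge K$ workers yield an estimate that meets both conditions. The least achievable $K$ is denoted by $N^*(\epsilon,\delta,p,m,n)$.
\end{definition}

\section{Main Results}

Our first result is Theorem~3 of~\cite{codedsketch}, together with a small improvement.

\begin{theorem}\label{th:main}
Let $\epsilon>0$ and $0<\delta<1$, and put $b=\lceil 3/\epsilon^2\rceil$ and $d=\lceil\log(1/\delta)\rceil$. Unless $p=b=d=1$,
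\begin{equation}\label{eq:main}
N^*(\epsilon,\delta,p,m,n)\le\min\big\{(2pb-1)(2d-1)-1,\ pmn+p-1\big\}.
\end{equation}
Moreover, the first term can be replaced by $2p(b-1)(2d-1)-1$ if $b\ge2$, and by $1$ if $b=1$.
\end{theorem}

The proof is given in Subsection~\ref{sec:general}.

\begin{remark}
The exception, which is not stated in~\cite{codedsketch}, occurs only for $\epsilon\ge\sqrt3$ and is necessary. In that case the right side of~\eqref{eq:main} is $0$, and no unbiased estimate can be formed without hearing from a worker.
\end{remark}

\begin{remark}
The new proof also settles three points that the argument in~\cite{codedsketch} leaves open.
\begin{enumerate}
\item The first term of~\eqref{eq:main} is the degree of the polynomial interpolated there, so that scheme waits for one more worker than~\eqref{eq:main} allows.
\item Unbiasedness is justified there for a single count-sketch, whereas the output is a median. Taking a median does not in general preserve the mean.
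\item The median of $d$ estimates, each failing with probability at most $1/3$, is quoted as failing with probability at most $\delta$. The Chernoff bound gives $(8/9)^{d/2}$, which yields this only after $d$ is multiplied by a constant.
\end{enumerate}
\end{remark}

As in~\cite{codedsketch}, call $\bC$ \emph{$\kappa$-sparse} if, at each position $(i,j)$, at most $\kappa$ of its $mn$ blocks have a nonzero entry.

\begin{theorem}\label{th:sparse}
For every integer $\kappa\ge1$, there is a deterministic scheme that recovers every $\kappa$-sparse product exactly from any $\min\{4p\kappa-1,\ pmn+p-1\}$ workers.
\end{theorem}

The proof is also in Subsection~\ref{sec:general}.

\begin{remark}
Theorem~4 of~\cite{codedsketch} allows a small probability of failure, and its first term is $(2p\lceil3\kappa/\epsilon^2\rceil-1)(2\lceil\log mn\rceil-1)-1$. For $\epsilon\le1$ and $mn\ge2$, this is at least $6p\kappa-2\ge4p\kappa-1$.
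\end{remark}

\section{The Proposed Scheme}

\subsection{Motivating Example}

Take $p=2$, $\epsilon=1$, and $\delta=1/2$, with $m$ and $n$ arbitrary. The master node draws independent signs $u_{\tau,k}$ and $v_{\tau,\ell}$ for $\tau=1,2$, and seeks the two sums
\[
\bZ_\tau=\sum_{k,\ell}u_{\tau,k}v_{\tau,\ell}\bC_{k,\ell}
=\sum_{z=0}^1\Big(\sum_k u_{\tau,k}\bA_{k,z}\Big)\Big(\sum_\ell v_{\tau,\ell}\bB_{z,\ell}\Big).
\]
These involve four block products. One cubic polynomial can be passed through the four left factors and another through the four right factors. The product of the two cubics has degree six, so any seven workers who evaluate it determine $\bZ_1$ and $\bZ_2$.

Now let $\hat\bC_{k,\ell}=\frac13(u_{1,k}v_{1,\ell}\bZ_1+u_{2,k}v_{2,\ell}\bZ_2)$. The desired block appears with weight $2/3$, and the other blocks appear with uncorrelated signs. The mean squared error at position $(i,j)$ is therefore at most $\frac13\|\bC\|_{F,(i,j)}^2$, so~\eqref{eq:accuracy} holds with $1/3$ in place of $\delta$. The spare probability $1/6$ pays for removing the bias: the master node outputs $4\hat\bC$ with probability $1/6$, and $\hat\bC$ otherwise. The general scheme uses more sums, and its analysis uses a higher moment.

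\subsection{General Design}\label{sec:general}

Assume that $b\ge2$, and put
\[
q=2d-1,\qquad T=q(b-1),\qquad \eta=\delta-3^{-d}.
\]
Since the base of the logarithm is less than $3$, we have $0<\eta<1$.

\begin{itemize}
\item \textit{\textbf{Step 1:}} The master node draws independent signs $u_{\tau,k}$ and $v_{\tau,\ell}$ for $\tau\in[1:T]$, $k\in[0:m-1]$, and $\ell\in[0:n-1]$.

\item \textit{\textbf{Step 2:}} It fixes $pT$ distinct reals $\beta_{\tau,z}$ and forms the matrix polynomials $\bF$ and $\bG$ of degree less than $pT$ with
\[
\bF(\beta_{\tau,z})=\sum_k u_{\tau,k}\bA_{k,z},\qquad
\bG(\beta_{\tau,z})=\sum_\ell v_{\tau,\ell}\bB_{z,\ell}.
\]
Worker $w$ receives $\bF(\theta_w)$ and $\bG(\theta_w)$ and returns their product. Here $\theta_1,\dots,\theta_N$ are distinct reals.

\item \textit{\textbf{Step 3:}} The polynomial $\bF\bG$ has degree at most $2pT-2$, so any $2pT-1$ results determine it. The master node then computes
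\begin{equation}\label{eq:Z}
\bZ_\tau=\sum_z\bF(\beta_{\tau,z})\bG(\beta_{\tau,z})=\sum_{k,\ell}u_{\tau,k}v_{\tau,\ell}\bC_{k,\ell},\qquad\tau\in[1:T].
\end{equation}
These matrices do not depend on which workers respond.

\item \textit{\textbf{Step 4:}} The master node sets
\[
\hat\bC_{k,\ell}=\frac1{T+q}\sum_{\tau=1}^T u_{\tau,k}v_{\tau,\ell}\bZ_\tau .
\]
It outputs $\tilde\bC=W\hat\bC$, where $W$ is independent of the signs, equals $1$ with probability $1-\eta$, and equals $1+\frac1{(b-1)\eta}$ with probability $\eta$.
\end{itemize}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:main}}]
Suppose first that $b\ge2$. The scheme waits for
\[
2pT-1=2p(b-1)(2d-1)-1\le(2pb-1)(2d-1)-1
\]
workers. We check the two conditions.

\emph{Unbiasedness.} By~\eqref{eq:Z}, $\E[u_{\tau,k}v_{\tau,\ell}\bZ_\tau]=\bC_{k,\ell}$. Since $T+q=qb$, this gives $\E[\hat\bC]=\frac{b-1}{b}\bC$. Also $\E[W]=\frac b{b-1}$, so $\E[\tilde\bC]=\bC$.

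\emph{Accuracy.} By symmetry, it is enough to consider block $(0,0)$. Fix a position $(i,j)$, and write $M_{k,\ell}=[\bC_{k,\ell}]_{i,j}$ and $S=\|\bC\|_{F,(i,j)}$, so that $S^2=\sum_{k,\ell}M_{k,\ell}^2$. Separating the terms with $k=0$ in~\eqref{eq:Z}, we obtain
\[
\Delta\triangleq(T+q)\big([\hat\bC_{0,0}]_{i,j}-M_{0,0}\big)
=R+\sum_{k\ge1}\sum_\tau(u_{\tau,0}u_{\tau,k}v_{\tau,0})\,Y_{\tau,k},
\]
where
\[
R=-qM_{0,0}+\sum_{\ell\ge1}\sum_\tau(v_{\tau,0}v_{\tau,\ell})M_{0,\ell},
\qquad
Y_{\tau,k}=\sum_\ell v_{\tau,\ell}M_{k,\ell}.
\]
Given all the $v$'s, the quantities $R$ and $Y_{\tau,k}$ are fixed, and the products $u_{\tau,0}u_{\tau,k}v_{\tau,0}$ with $k\ge1$ are independent signs. Hence~\eqref{eq:linear} gives
\[
\E[\Delta^{2d}\mid v]\le\Big(R^2+q\sum_{k\ge1}\sum_\tau Y_{\tau,k}^2\Big)^d .
\]
Take expectations and use the triangle inequality for $\|\cdot\|_d$. Then apply~\eqref{eq:linear} to $R$, in which the products $v_{\tau,0}v_{\tau,\ell}$ are independent signs, and apply~\eqref{eq:squares} for each $k\ge1$. This yields
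\begin{align}
\|\Delta\|_{2d}^2
&\le\|R\|_{2d}^2+q\sum_{k\ge1}\Big\|\sum_\tau Y_{\tau,k}^2\Big\|_d\notag\\
&\le q^2M_{0,0}^2+qT\sum_{\ell\ge1}M_{0,\ell}^2+q(T+q)\sum_{k\ge1}\sum_\ell M_{k,\ell}^2
\ \le\ q(T+q)S^2.\label{eq:moment}
\end{align}
If $S=0$, the output entry is exactly $0$. Otherwise, Markov's inequality for $\Delta^{2d}$ gives
\[
\Prob\big[|\Delta|\ge(T+q)\epsilon S\big]\le\Big(\frac{q}{(T+q)\epsilon^2}\Big)^d=(b\epsilon^2)^{-d}\le3^{-d}.
\]
Since $\tilde\bC=\hat\bC$ except with probability $\eta$, the probability in~\eqref{eq:accuracy} is at most $3^{-d}+\eta=\delta$.

\emph{The case $b=1$.} Here $\epsilon>1$, so the estimate $\mathbf{0}$ never fails the accuracy test. Choose $(k,z,\ell)$ uniformly and send $\bA_{k,z}$ and $\bB_{z,\ell}$ to every worker. With probability $1-\delta$, output $\mathbf{0}$. Otherwise, output $(pmn/\delta)\bA_{k,z}\bB_{z,\ell}$ in block $(k,\ell)$ and zero elsewhere. This estimate is unbiased and needs one worker, and $1\le(2p-1)(2d-1)-1$ unless $p=d=1$.

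\emph{The second term.} Following~\cite{entangled}, let the workers multiply evaluations of
\[
\sum_{k,z}\bA_{k,z}x^{z+pk}\qquad\text{and}\qquad\sum_{z',\ell}\bB_{z',\ell}\,x^{p-1-z'+pm\ell}.
\]
The product has degree at most $pmn+p-2$, so any $pmn+p-1$ results determine it. The term $\bA_{k,z}\bB_{z',\ell}$ has exponent $p-1+(z-z')+p(k+m\ell)$. Since $|z-z'|<p$, the coefficient of $x^{p-1+p(k+m\ell)}$ is exactly $\bC_{k,\ell}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:sparse}}]
The second term was just proved. For the first, note that Steps~2 and~3 work for any $T$ and any real weights. Take $T=2\kappa$, $u_{\tau,k}=2^{(\tau-1)k}$, and $v_{\tau,\ell}=2^{(\tau-1)m\ell}$. Then any $4p\kappa-1$ workers give
\[
\bZ_\tau=\sum_{k,\ell}\big(2^{k+m\ell}\big)^{\tau-1}\bC_{k,\ell},\qquad\tau\in[1:2\kappa].
\]
At each position $(i,j)$, this is a Vandermonde system with $2\kappa$ rows and distinct nodes. Any set of at most $2\kappa$ of its columns is linearly independent, so it has only one solution with at most $\kappa$ nonzero entries. (This is the classical uniqueness argument behind Prony's method; see~\cite{forbes}.)
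\end{proof}

\subsection{Complexity Analysis}

\textbf{Encoding:} The signed sums take $\mathcal{O}(Ts(r+t))$ operations. With the Lagrange weights precomputed, the $N$ evaluations take $\mathcal{O}(NTs(\frac rm+\frac tn))$ operations.

\textbf{Decoding:} Each $\bZ_\tau$ is a linear combination of $2pT-1$ results. Given the weights of these combinations, Steps~3 and~4 take $\mathcal{O}(pT^2\frac{rt}{mn}+Trt)$ operations.

\textbf{Worker Nodes:} Each worker receives two blocks, multiplies them, and returns one block, as in~\cite{codedsketch}.

\begin{remark}
The simpler analysis has a cost at the master node. Dense sums take longer to form than hashed ones, and we use $T(m+n)$ fully independent signs where~\cite{codedsketch} uses pairwise independent functions.
\end{remark}

\begin{remark}
The denominator $T+q$ and the factor $W$ serve only to meet the exact constant in~\eqref{eq:main}, and $W$ increases the variance. Both can be dropped at a small price. Take $T=q(b+1)$ and output the plain average $\frac1T\sum_\tau u_{\tau,k}v_{\tau,\ell}\bZ_\tau$, which is unbiased. The term $-qM_{0,0}$ disappears from $R$, and the computation~\eqref{eq:moment} bounds the squared $2d$-norm of the error by
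\[
\frac{q(T+q)}{T^2}S^2=\frac{b+2}{(b+1)^2}S^2\le\frac{S^2}{b}.
\]
So the plain average is $(\epsilon,\delta)$-accurate, with recovery threshold $2p(b+1)(2d-1)-1$.
\end{remark}

\section{Conclusion}

We proved the CodedSketch bound using random signs, one interpolation, and one moment estimate. The argument establishes unbiasedness and the stated constants directly, and the same interpolation gives error-free recovery of sparse products. It would be interesting to determine the best constant in front of $p\,\epsilon^{-2}\log(1/\delta)$ that linear encodings can achieve.

\end{document}
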